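\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{deff}[lemma]{Definition}

\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pgr}{\mathcal P\mathrm{gr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\boldsymbol\rho}

\title[Leavitt path algebras of infinite graphs]{The graded Grothendieck group and the classification\\ of Leavitt path algebras of infinite graphs}
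\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazrat conjectured that the graded $K_0$-group classifies Leavitt path algebras. Bilich and Dor-On have shown that this fails for finite graphs. We classify the graded simple Leavitt path algebras of all countable graphs in which infinitely many edges lie on closed paths. The graded $K_0$-group, together with the number of primitive closed paths of each length, is a complete invariant, and every isomorphism of invariants lifts. The path counts cannot be dropped in general. They are redundant for unital algebras, so the pointed graded $K_0$-group alone classifies the unital simple Leavitt path algebras which are not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $\LL_\infty$ the $K$-algebra generated by symbols $e_i,e_i^*$, $i\in\mathbb N$, subject to
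\[
e_i^*e_j=\delta_{ij}.
\]
This is the limiting case of Leavitt's algebras \cite{leavitt}. It is the Leavitt path algebra \cite{aap05,amp,aap08} of the graph with one vertex and infinitely many loops, and it is $\Z$-graded with $e_i$ of degree $1$. Its Grothendieck group is $\Z$, with every element positive. The graded Grothendieck group sees more. The right ideals $e_i\LL_\infty$ are independent copies of the suspension $\LL_\infty(-1)$, and $K_0^{\gr}(\LL_\infty)$ is $\Z[x,x^{-1}]$, ordered by the sign of the leading coefficient. One may ask whether this ordered module determines the graded algebra among Leavitt path algebras. Guided by Elliott's classification of AF algebras, Hazrat \cite{hazrat} proposed a general statement of this kind. He formulated it for row-finite graphs, and it has since been studied for all countable graphs.

\begin{conjecture}[Graded classification conjecture]\label{conj}
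Two Leavitt path algebras $\LL(E)$ and $\LL(F)$ are graded isomorphic if and only if there is an isomorphism $K_0^{\gr}(\LL(E))\cong K_0^{\gr}(\LL(F))$ of ordered $\Z[x,x^{-1}]$-modules which preserves the class of the identity.
\end{conjecture}

For algebras without identity, the class of the identity is replaced by the generating interval (see \S\ref{grrings}).

The conjecture was verified in \cite{hazrat} for polycephaly graphs. Later positive results cover graded ultramatricial algebras \cite{hv}, amplified graphs \cite{ers}, and graphs with disjoint cycles \cite{vasdisj}. Ara and Pardo \cite{arapardo} proved a version for finite graphs in which one algebra is twisted. Arnone \cite{arnone} and Va\v s \cite{vasfull} showed that morphisms of the invariant lift to graded homomorphisms, but these need not be isomorphisms. Recently Bilich and Dor-On \cite{bd} proved that, for finite graphs without sinks or sources, graded Morita equivalence is the same as strong shift equivalence of the adjacency matrices. By the examples of Kim and Roush \cite{kr}, Conjecture~\ref{conj} is therefore false, even for simple algebras.

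This paper shows that the obstruction found in \cite{bd} is confined to finite graphs. The graded simple Leavitt path algebras of countable graphs are of three kinds.
\begin{enumerate}[\upshape(i)]
\item If $E$ has no closed paths, then $\LL(E)$ is graded ultramatricial and $K_0^{\gr}$ classifies it \cite{hv}.
\item If the closed paths of $E$ form a nonempty finite subgraph, then $\LL(E)$ is graded Morita equivalent to the algebra of that subgraph, and \cite{bd} applies.
\item Otherwise infinitely many edges lie on closed paths. We then say that $E$ is of \emph{infinite type}.
\end{enumerate}
Thus $E$ is of infinite type when $\LL(E)$ is graded simple and (iii) holds. Every strongly connected graph with infinitely many edges is an example, whether or not it is row-finite. We settle this remaining case.

A closed path is \emph{primitive} if it is not a proper power. Let $\pi_n(E)\in\{0,1,\dots,\infty\}$ be the number of primitive closed paths of length $n$ in $E$, counted up to rotation.

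\begin{theorem}\label{main}
Let $E$ and $F$ be countable graphs of infinite type, $K$ a field, and $\phi:K_0^{\gr}(\LL_K(E))\to K_0^{\gr}(\LL_K(F))$ an isomorphism of ordered $\Z[x,x^{-1}]$-modules. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\pi_n(E)=\pi_n(F)$ for all $n\geq1$.
\item $\phi$ is induced by a graded Morita equivalence.
\end{enumerate}
If $\phi$ maps the generating interval onto the generating interval, they are also equivalent to
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{2}
\item $\phi$ is induced by a graded $K$-algebra isomorphism $\LL_K(E)\to\LL_K(F)$.
\end{enumerate}
\end{theorem}

Condition (1) is not automatic. In Example~\ref{example} we give two row-finite graphs with the same graded $K$-theory and different numbers of loops. For unital algebras, however, the invariant of Conjecture~\ref{conj} needs no correction.

\begin{theorem}\label{unital}
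Let $E$ and $F$ be countable graphs with finitely many vertices and infinitely many edges, whose Leavitt path algebras are graded simple. Then every isomorphism of ordered $\Z[x,x^{-1}]$-modules
\[
\big(K_0^{\gr}(\LL(E)),[\LL(E)]\big)\cong\big(K_0^{\gr}(\LL(F)),[\LL(F)]\big)
\]
is induced by a graded isomorphism $\LL(E)\cong_{\gr}\LL(F)$.
\end{theorem}

This is a graded counterpart of the classification of the same algebras up to ungraded Morita equivalence by Ruiz and Tomforde \cite{rt}. We do not treat algebras which are not graded simple, nor the ungraded problem for finite graphs.

The proof is a back-and-forth construction. We change $E$ and $F$ by elementary row operations until they share an ever larger finite subgraph. Such operations on polynomial matrices are familiar from the positive $K$-theory of shifts of finite type \cite{bw}. As in Krieger's embedding theorem \cite{krieger}, short closed paths are matched by counting, and long ones by a strict inequality of growth rates. What an infinite graph adds is a vertex lying beyond any given finite subgraph, whose edges can be rearranged at will. This vertex allows all sufficiently small row operations, and with them we can remove the algebraic error that remains after the closed paths have been matched (Lemma~\ref{closing}).

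\section{The graded Grothendieck group}

\subsection{Graded rings}\label{grrings}
We consider $\Z$-graded $K$-algebras $A$ with a countable set $V$ of orthogonal idempotents of degree zero such that $A=\bigoplus_{v,w\in V}vAw$. Let $\Pgr(A)$ be the category of direct summands of finite sums of the suspensions $vA(i)$, with homomorphisms of degree zero. Its monoid of isomorphism classes is $\V^{\gr}(A)$. The group completion $K_0^{\gr}(A)$ is ordered by the image of this monoid, and is a $\Z[x,x^{-1}]$-module with $x[P]=[P(1)]$.

The \emph{generating interval} consists of the positive elements which lie below $\sum_{v\in X}[vA]$ for some finite $X\subseteq V$. If $A$ is unital, it is the interval from $0$ to $[A]$.

A \emph{graded Morita equivalence} is a $K$-linear equivalence $\Pgr(A)\to\Pgr(B)$ commuting with suspension up to natural isomorphism. For $V'\subseteq V$, the corner $\bigoplus_{v,w\in V'}vAw$ is \emph{full} if every $vA$ is a summand of a finite sum of modules $v'A(i)$ with $v'\in V'$. The inclusion of a full corner induces a graded Morita equivalence.

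\begin{lemma}\label{scale}
Suppose $\V^{\gr}(A)$ and $\V^{\gr}(B)$ are cancellative. Let $\Theta:\Pgr(A)\to\Pgr(B)$ be a graded Morita equivalence which induces an isomorphism $\phi$ preserving the generating intervals. Then $\phi$ is induced by a graded isomorphism $A\to B$.
\end{lemma}

\begin{proof}
Choose increasing exhausting sequences $e_i\in A$ and $f_i\in B$ of finite sums of the given idempotents such that
\[
\phi[e_1A]\leq[f_1B]\leq\phi[e_2A]\leq[f_2B]\leq\cdots.
\]
Let $C_1=\Theta(e_1A)$, and let $C_2,C_3,\dots$ represent the successive differences. Put $e_0=f_0=0$ and $C_0=0$. By cancellation,
\[
\Theta\big((e_i-e_{i-1})A\big)\cong C_{2i-2}\oplus C_{2i-1},\qquad (f_i-f_{i-1})B\cong C_{2i-1}\oplus C_{2i}.
\]
Hence both algebras are graded isomorphic to $\bigoplus_{i,j,n}\Hom(C_i,C_j(n))$, and the resulting isomorphism induces $\phi$.
\end{proof}

\subsection{Twisted traces}
For $n\geq1$, let $\mathcal C_n(A)$ be the quotient of $\bigoplus_P\Hom(P,P(n))$, with $P$ running over a skeleton of $\Pgr(A)$, by the relations $fg=g(n)f$ for $g:P\to Q$ and $f:Q\to P(n)$. Suspension induces an automorphism $\sigma$ of $\mathcal C_n(A)$. The $K[\sigma,\sigma^{-1}]$-module $\mathcal C_n(A)$ is a graded Morita invariant.

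As usual for traces, it is enough to let $P$ run over the modules $vA(i)$. So $\mathcal C_n(A)$ is the quotient of $\bigoplus_v vA_nv\otimes K[\sigma,\sigma^{-1}]$ by the relations
\begin{equation}\label{twist}
ab=\sigma^{\deg b}\,ba,
\end{equation}
where $a\in vAw$ and $b\in wAv$ are homogeneous with $\deg a+\deg b=n$.

\section{Leavitt path algebras}

Let $E=(E^0,E^1,r,s)$ be a countable graph. A vertex is \emph{regular} if it emits a finite nonzero number of edges. The algebra $\LL(E)=\LL_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and by elements $e\in s(e)\LL(E)r(e)$ and $e^*\in r(e)\LL(E)s(e)$, $e\in E^1$, subject to
\[
e^*f=\delta_{ef}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
\]
It is graded by $\deg e=1$ and $\deg e^*=-1$, and is spanned by the monomials $\mu\nu^*$. The monoid $\V^{\gr}(\LL(E))$ is cancellative \cite[\S5]{ahls}. We refer to \cite{aas} for the basic theory.

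\subsection{Closed paths}
The next computation is a variant of that of the Hochschild homology of $\LL(E)$ in \cite{ac}.

\begin{proposition}\label{invariance}
The numbers $\pi_n(E)$ are graded Morita invariants of $\LL(E)$.
\end{proposition}

\begin{proof}
Let $Y$ be the vector space on the closed paths of length $n$. We identify a closed path $\gamma$ with the infinite path $\gamma^\infty$, and let $\sigma$ act on $Y$ as the shift. By (\ref{twist}), a monomial $\mu\nu^*$ of degree $n$ is equivalent, up to a power of $\sigma$, to $\nu^*\mu$, which is zero or a closed path. So there is a surjection $Y\to\mathcal C_n(\LL(E))$, and (\ref{twist}) shows that it commutes with $\sigma$.

To construct an inverse, let $\LL(E)$ act on the vector space whose basis consists of the infinite paths $y$ that are eventually periodic with period $n$. Put $[y]=\sigma^{mn}y\in Y$, for $m$ large. For $a$ of degree $n$, set $\tau(a)=\sum_y a_{yy}[y]$, where $(a_{yy'})$ is the matrix of $a$. A monomial of degree $n$ fixes at most one $y$, so the sum is finite. If a monomial $b$ sends $y$ to $y'$, then $[y]=\sigma^{\deg b}[y']$. Hence $\tau$ respects (\ref{twist}). Also $\tau(\gamma)=\gamma$. Therefore
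\[
\mathcal C_n(\LL(E))\cong Y\cong\bigoplus_{d\mid n}\big(K[\sigma]/(\sigma^d-1)\big)^{\oplus\pi_d(E)}.
\]
Let $f$ be the least common multiple of the polynomials $\sigma^d-1$, for the proper divisors $d$ of $n$. It is a proper divisor of $\sigma^n-1$. Indeed, let $m$ be the largest divisor of $n$ which is nonzero in $K$; then $f$ vanishes to smaller order than $\sigma^n-1$ at a primitive $m$-th root of unity. Thus $\dim f\,\mathcal C_n(\LL(E))=(n-\deg f)\pi_n(E)$ determines $\pi_n(E)$.
\end{proof}

\subsection{Graded graphs}
It will be convenient to let edges have arbitrary lengths. A \emph{graded graph} is a countable row-finite graph $W$ with a function $\ell:W^1\to\Z$ such that every closed path has positive length. Here the \emph{length} of a path is the sum of the values of $\ell$ on its edges. We grade $\LL(W)$ by $\deg e=\ell(e)$, and define $\pi_n(W)$ using this length.

Put $t=x^{-1}$, $R=\Z[t,t^{-1}]$ and $R^+=\mathbb N[t,t^{-1}]$. Let $RW^0$ be the free module on the vertices, and $R^+W^0$ the set of elements with nonnegative coefficients. For a regular vertex $v$, write
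\[
\al_v=\sum_{s(e)=v}t^{\ell(e)}r(e),\qquad \rho_v=v-\al_v.
\]
We call $\rho_v$ the \emph{row} of $v$. The rows determine the graph. Let $T(W)$ be the quotient of the monoid $R^+W^0$ by the relations $t^nv=t^n\al_v$. We write $a\leq b$ if $b=a+c$ for some $c$, and $a<b$ if moreover $c\neq0$. An \emph{expansion} of an element of $R^+W^0$ is obtained by repeatedly replacing a term $t^nv$ by $t^n\al_v$. The terms of an expansion of $v$ correspond to paths starting at $v$. We use three known facts, from \cite[Lemma~4.3]{amp} and \cite[\S5]{ahls}.
\begin{enumerate}[\upshape(T1)]
\item The map $v\mapsto[v\LL(W)]$ identifies $T(W)$ with $\V^{\gr}(\LL(W))$.
\item Two elements are equal in $T(W)$ if and only if they have a common expansion.
\item $T(W)$ is cancellative, being the monoid of the covering graph of $W$, which is acyclic. So $T(W)$ embeds in $RW^0/\langle\rho_v\rangle$.
\end{enumerate}
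If $\mu_1,\dots,\mu_m$ start at $v$ and none is an initial part of another, then
\begin{equation}\label{prefix}
\sum_i t^{\ell(\mu_i)}r(\mu_i)\leq v.
\end{equation}

A subgraph $H$ is \emph{complete} if each of its regular vertices emits in $H$ all the edges that it emits in $W$. Then $\LL(H)$ is a graded subalgebra of $\LL(W)$, by the graded uniqueness theorem. Any finitely many equalities and inequalities in $T(W)$ already hold in $T(H)$ for some finite complete $H$, and then for every larger one. We write $W_w$ for the graph obtained by deleting the edges emitted by $w$.

Let $H$ be a finite graded graph. It has only finitely many paths of length at most $n$, for each $n$. Let $A_H$ be the matrix, indexed by the regular vertices, whose $(v,w)$ entry is the coefficient of $w$ in $\al_v$. The Euler product for the zeta function \cite[\S6.4]{lm} reads
\begin{equation}\label{zeta}
\det(1-A_H)=\prod_{n\geq1}(1-t^n)^{\pi_n(H)}.
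\end{equation}
In particular, the rows of any graded graph are linearly independent over $R$. For a sink $\om$ of $H$, the formula
\begin{equation}\label{series}
f_\om(v)=\sum_{\mu:\,v\to\om}t^{\ell(\mu)}
\end{equation}
defines an $R^+$-linear map from $T(H)$ to Laurent series with nonnegative coefficients.

\begin{deff}
A graded graph $W$ is \emph{admissible} if it has a closed path and
\begin{enumerate}[\upshape({A}1)]
\item infinitely many vertices can be reached from every vertex;
\item for all nonzero $a,b\in T(W)$, we have $t^na\leq b$ for all large $n$.
\end{enumerate}
\end{deff}

By (A1), there are no sinks and every closed path has an exit. So $t^pv<v$ whenever $v$ lies on a closed path of length $p$.

\subsection{Moves}
Let $W$ be admissible and $H$ a complete subgraph, possibly $W$ itself. A \emph{move inside $H$} is one of the following operations, performed on both $H$ and $W$.
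\begin{enumerate}[\upshape(I)]
\item Add a new vertex $z$, with an arbitrary nonzero $\al_z\in R^+H^0$.
\item For a regular vertex $w$ of $H$, add to $\rho_w$ an $R$-linear combination of the \emph{other} rows of $H$, provided that the result is $w-\beta$ with $0\neq\beta\in R^+H^0$.
\end{enumerate}
We call (II) a move \emph{at} $w$. By (T3), it replaces $\al_w$ by any $\beta$ which is equal to $\al_w$ in $T(H_w)$.

\begin{lemma}\label{moves}
Let $W'$ and $H'$ be obtained by a move inside $H$. Then $W'$ is an admissible graded graph. We have $T(W')=T(W)$, $T(H')=T(H)$, $\pi_n(W')=\pi_n(W)$ and $\pi_n(H')=\pi_n(H)$. There is a graded isomorphism from $\LL(W)$ onto a full corner of $\LL(W')$ which maps $\LL(H)$ into $\LL(H')$. It fixes all vertices, and it fixes $e$ and $e^*$ unless the move is made at $s(e)$.
\end{lemma}

\begin{proof}
This is clear for (I), so consider (II). The presentations of the monoids give $T(W')=T(W)$ and $T(H')=T(H)$, and hence (A2).

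Suppose that a finite nonempty set $X$ of vertices is closed under following edges of $W'$. By (A1) for $W$, it contains $w$. Take a common expansion of $\al_w$ and $\beta$ in $W_w$; it is supported in $X$. Then $X$, together with the finitely many vertices met while expanding $\al_w$, is closed under following edges of $W$. This is impossible, so $W'$ satisfies (A1).

A closed path of length $p$ at a vertex $v$ of $W'$ therefore gives $t^pv<v$. By cancellation $p\neq0$. If $p<0$, then $v<t^{n|p|}v$ for all $n\geq1$, which contradicts (A2) and cancellation. So $W'$ is a graded graph. The move does not change $\det(1-A_J)$ for any finite complete subgraph $J$ inside which it is made. By (\ref{zeta}), it preserves the numbers $\pi_n$.

Finally, let $e$ and $f$ run over the old and the new edges at $w$. By (T1), there are matrices $(U_{ef})$ and $(U'_{fe})$ over $\LL(H_w)$, with $U_{ef}\in r(e)\LL(H_w)r(f)$ of degree $\ell(f)-\ell(e)$ and $U'_{fe}\in r(f)\LL(H_w)r(e)$ of the opposite degree, such that
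\[
UU'=\operatorname{diag}(r(e)),\qquad U'U=\operatorname{diag}(r(f)).
\]
The identity on $\LL(W_w)$, together with $e\mapsto\sum_ffU'_{fe}$ and $e^*\mapsto\sum_fU_{ef}f^*$, respects the defining relations. Its inverse is defined symmetrically.
\end{proof}

After a move we usually keep the old names for the graphs. If $\al_v=\al'+\al''$ with $\al''\neq0$, we can add a vertex $\hat v$ with $\al_{\hat v}=\al''$ and then replace $\al_v$ by $\al'+\hat v$. We call this \emph{splitting off} $\al''$.

\begin{lemma}\label{direct}
Let $H$ be finite, $\om$ a sink and $v$ a regular vertex of $H$. If $t^c\om\leq v$ in $T(H)$, then after a move at $v$ inside $H$ there is an edge from $v$ to $\om$ of length at most $c$.
\end{lemma}

\begin{proof}
By (\ref{series}), there is a path of length $c$ from $v$ to $\om$. A path of least length does not return to $v$. Expand $\al_v$ along it.
\end{proof}

\subsection{Growth}
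For a finite graded graph $H$, let $\la_H$ be the infimum of all $\la\geq1$ for which the sum $\sum_\mu\la^{-\ell(\mu)}$ over all paths converges. Let $\la(W)\leq\infty$ be the supremum of $\la_H$ over the finite subgraphs of $W$. When $\la>1$ has been fixed, we use the submultiplicative norm
\[
\Big\|\sum r_nt^n\Big\|=\sum|r_n|\la^{-n}
\]
on $R$.

\begin{lemma}\label{growth}
Let $W$ be admissible and $u$ a vertex on a closed path.
\begin{enumerate}[\upshape(1)]
\item Every vertex has a path to $u$.
\item $\la_H<\la(W)$ for every finite subgraph $H$, and $\la(W)$ depends only on $T(W)$ with its action of $t$.
\item If $1<\la<\la(W)$, there are a finite complete subgraph $H$ and $\eta>0$ with the following properties. We have $\pi_n(H)\geq\la^n$ for large $n$, and $H$ has two closed paths at $u$ of equal length. In $T(H)$, we have $ru\leq u$ for all $r\in R^+$ with $\|r\|<\eta$.
\end{enumerate}
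\end{lemma}

\begin{proof}
For any vertex $v$, we have $t^nu\leq v$ for some $n$. Every expansion of $t^nu$ contains a vertex of the closed path through $u$, so (T2) gives (1). Consequently, the vertices which can be reached from $u$ form an infinite strongly connected subgraph containing all closed paths. Suppose all closed paths have length divisible by $d$. Then the paths from $u$ to a given vertex have congruent lengths modulo $d$, and $t^nu\leq u$ forces $d\mid n$. By (A2), $d=1$.

By Perron--Frobenius theory \cite[Chapter~4]{lm}, $\la_H$ is governed by the strongly connected components of $H$, and it strictly increases when a strongly connected graph is enlarged to a bigger one. This gives $\la_H<\la(W)$.

Let $\la<\la'<\la(W)$. Choose a finite strongly connected subgraph $H$ containing $u$, with $\la_H>\la'$, whose closed paths have lengths with greatest common divisor $1$. The number $a_n$ of its closed paths at $u$ of length $n$ is supermultiplicative, so $a_n\geq\la'^{\,n}$ for large $n$. At most $n\sqrt{a_n}$ of these paths are proper powers, and each closed path has at most $n$ rotations based at $u$. So $\pi_n(H)\geq a_n/n-\sqrt{a_n}\geq\la^n$ for large $n$.

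By (\ref{prefix}), $a_nt^nu\leq u$. Conversely, suppose $mt^da\leq a$ with $a\neq0$ and $m,d\geq1$. This holds in some finite complete subgraph $J$. By (A1), $f_\om(a)\neq0$ for some sink $\om$ of $J$. The inequality $mt^df_\om(a)\leq f_\om(a)$ shows that $\la_J\geq m^{1/d}$. Hence $\la(W)$ is the supremum of these numbers $m^{1/d}$, which proves (2).

For the last assertion, choose $m\geq\la^d$ and $n_0$, and enlarge $H$ to a finite complete subgraph in which
\[
(m+1)t^du\leq u,\qquad \sum_{i=0}^{d-1}t^{n_0+i}u\leq u.
\]
Iterating the first inequality gives $\sum_{j=1}^km^{j-1}t^{jd}u\leq u$ for all $k$. Combined with the second, this gives $ru\leq u$ whenever $r_n=0$ for $n<n_0+d$ and $r_n\leq\la^{n-n_0-2d}$ for all $n$. So we may take $\eta=\la^{-n_0-2d}$.
\end{proof}

The next lemma provides the distant vertex mentioned in the introduction.

\begin{lemma}\label{reservoir}
Let $W$, $u$ and $\la$ be as in Lemma~\ref{growth}, and let $J_0$ be a finite complete subgraph. There are a finite complete subgraph $J$ in which $u$ and all vertices of $J_0$ are regular, a sink $\om$ of $J$, and $\eta>0$, with the following properties.
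\begin{enumerate}[\upshape(1)]
\item Every regular vertex of $J$ has a path in $J$ to $\om$.
\item If $w\in J_0^0$, or if $w$ lies on a closed path in $J$, then $t^nw\leq u$ in $T(J)$ for all large $n$.
\item If $v$ lies on a closed path of length $p$ in $J$, then $t^pv+t^cu\leq v$ in $T(J)$ for some $c$.
\item If $r_w\in R^+$, for $w\in J_0^0\cup\{\om\}$, and $\sum\|r_w\|<\eta$, then $\sum r_ww<\al_\om$ in $T(W_\om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a finite complete subgraph which contains the subgraph of Lemma~\ref{growth}(3), and in which each $w\in J_0^0$ is regular and satisfies $t^{c_w}w\leq u$ for some $c_w$. Enlarge its set of regular vertices by adding a path from each regular vertex to $u$. Then add a path from $u$ to each regular vertex which lies on a closed path of $W$. Call the resulting complete subgraph $J$. By (A1), $u$ has a path in $J$ to a sink $\om$, so (1) holds. Since $t^nu\leq u$ in $T(J)$ for large $n$, so does (2).

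For (3), let $\gamma$ be the closed path. There are two paths of equal length from $v$ to $u$ in $J$, and one of them is not an initial part of $\gamma^\infty$. Remove the initial copies of $\gamma$ from it and apply (\ref{prefix}).

For (4), we have $t^{c_\om}\om\leq u$ for some $c_\om$. A shortest path from $\om$ to $u$ gives $t^cu\leq\al_\om$ in $T(W_\om)$ for some $c$. For $\eta$ small, Lemma~\ref{growth}(3) gives $\sum r_ww\leq\big(\sum r_wt^{-c_w}\big)u<t^cu$.
\end{proof}

Moves inside $J$ change neither $T(J)$ nor $T(W_\om)$. If $\xi\in R^+W^0$ satisfies $\xi<\al_\om$ in $T(W_\om)$, then a move at $\om$ replaces $\al_\om$ by $\xi+\xi'$ with $\xi'\neq0$. We call this \emph{storing $\xi$ at $\om$}.

\subsection{Unfolding}
Let $H$ be a finite complete subgraph of an admissible graph. We describe moves inside $H$ which produce \emph{labelled} graphs $H'$, in the following sense. Each vertex $v$ of $H'$ has a label $\bar v\in H^0$, with $v=\bar v$ in $T(H)$. Each edge $e$ has as its label a path $\bar e$ in $H$ of the same length, joining the labels of its end points. The labels of the edges emitted by $v$ are the paths of an expansion of $\bar v$. Initially everything is its own label.

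Let $e$ be an edge from $v$ to a regular vertex, and put $p=\ell(e)$. If $r(e)\neq v$, to \emph{unfold} $e$ is to add $t^p\rho_{r(e)}$ to $\rho_v$. This replaces $e$ by edges with labels $\bar e\bar f$, where $s(f)=r(e)$.

If $e$ is a loop, write $\al_v=t^pv+\beta$. Add a vertex $z$ with $\rho_z=z-v$. Subtract $t^p\rho_z$ from $\rho_v$, and then add the new $\rho_v$ to $\rho_z$. The result is
\begin{equation}\label{copy}
\al_v=\al_z=t^pz+\beta.
\end{equation}
Give $z$ and its edges the labels of $v$ and its edges, and \emph{mark} the loop at $z$ which comes from $e$. Now $e$ is an edge from $v$ to $z$, and we unfold it as before.

In both cases $e$ is replaced by finitely many edges whose labels properly extend $\bar e$. Among the old vertices, only $v$ has its row changed.

\begin{lemma}\label{unfold}
Let $P$ be a set of regular vertices of $H$, and $N$ an integer. By unfolding edges emitted outside $P$, one reaches a graph $H'$ with the following properties. Each new vertex has one marked loop, of length at most $N$. Each unmarked edge emitted outside $P$ either ends in a sink or has length greater than $N$.
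\end{lemma}

\begin{proof}
Treat the regular vertices outside $P$ one at a time, including the new ones. At each vertex, unfold the unmarked edges with regular range and length at most $N$, until none is left. This stops, because $H$ has finitely many paths of length at most $N$. Marked loops are never destroyed. By Lemma~\ref{moves}, there can be at most $\sum_{n\leq N}\pi_n(H)$ of them, so only finitely many vertices are created.
\end{proof}

A loop can be transferred to a vertex of almost any prescribed class.

\begin{lemma}\label{loop}
Let $z$ be a vertex of $H$ with a loop of length $p$, and let $b\in T(H)$ be its class. Let $a\in T(H)$ satisfy $t^pa\leq a$. Suppose that
\[
t^na\leq b-t^pb,\qquad t^nb\leq a-t^pa
\]
for all large $n$. Then moves inside $H$, which change no old row except that of $z$, produce a new vertex of class $a$ with a loop of length $p$.
\end{lemma}

\begin{proof}
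Put $\tau=t^p$. Call $c\in T(H)$ \emph{attainable} if such moves produce a new vertex of class $c$ with a loop of length $p$. Let $y$ be a vertex of class $c$ with $\al_y=\tau y+\beta$, where $y$ is $z$ or a new vertex.

First, $t^jc$ is attainable for every $j\in\Z$. Add $y'$ with $\rho_{y'}=y'-t^jy$ and argue as for (\ref{copy}), to obtain $\al_{y'}=\tau y'+t^j\beta$.

Next, write $c\succ c'$ if $\tau c\leq c'\leq c$. We show that $c'$ is then attainable. In $T(H)$ we have $\beta=(c'-\tau c)+(c-c')$. By (T2), the terms of some expansion of $\beta$ fall into two groups with these sums. Label the present graph by itself, and unfold the edges at $y$, other than the chosen loop, until their labels refine this expansion. Then $\al_y=\tau y+\delta+\delta'$, where $\delta$ has class $c'-\tau c$ and $\delta'$ has class $c-c'$. Add $y'$ with $\al_{y'}=\tau y+\delta$, so that $y'$ has class $c'$. Subtracting $\rho_{y'}$ from $\rho_y$ gives $\al_y=y'+\delta'$. Adding $\tau$ times the new $\rho_y$ to $\rho_{y'}$ gives $\al_{y'}=\tau y'+\tau\delta'+\delta$, as required.

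If $c\succ c'$, then also $\tau^{-1}c'\succ c$. Hence $c$ is attainable if and only if $c'$ is. For large $m$, the hypotheses give
\[
b+a\succ b+\tau a\succ\dots\succ b+\tau^ma\succ b,
\]
and the same with $a$ and $b$ exchanged. Since $b$ is attainable, so is $a$.
\end{proof}

\section{Graded $K_0$ and the classification}

\subsection{Common blocks}
In this subsection $E$ and $F$ are admissible graded graphs, and $\phi:T(E)\to T(F)$ is an isomorphism commuting with $t$. By Lemma~\ref{growth}, $\la(E)=\la(F)$.

A \emph{block} is a finite graded graph $G$ which is a complete subgraph of both $E$ and $F$, such that $\phi(v)=v$ for all $v\in G^0$. A move \emph{fixes} $G$ if it is not made at a regular vertex of $G$. After such a move, $G$ is still a block, and the isomorphism of Lemma~\ref{moves} is the identity on $\LL(G)$.

We first enlarge a block by one row which creates no closed paths. This step does not involve the numbers $\pi_n$.

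\begin{lemma}\label{closing}
Let $G$ be a block and $q$ a sink of $G$. Suppose the row of $q$ in $E$ is $q-\beta$, where $\beta$ involves only sinks of $G$ other than $q$. Then, after moves on $F$ which fix $G$, the row of $q$ in $F$ is also $q-\beta$.
\end{lemma}

\begin{proof}
Let $P$ be the set of regular vertices of $G$. Unless indicated otherwise, $\rho_v$ denotes the current row of $v$ in $F$. Since $q=\beta$ in $T(F)$, there is a unique expression
\begin{equation}\label{coeff}
q-\beta=\sum_vp_v\rho_v,\qquad p_v\in R.
\end{equation}
The coefficients change as we make moves. If we can reach $p_q=1$, then one move at $q$ finishes the proof.

\smallskip\noindent\emph{Step 1. The $p_v$ with $v\notin P$ always generate the unit ideal.}
Lift $\phi^{-1}$ to an $R$-linear map $\Psi:RF^0\to RE^0$ which is the identity on $G^0$. Each $\Psi(\rho_v)$ is a unique linear combination of the rows of $E$. Let $b_v$ be the coefficient of the row of $q$ in it. For $v\in P$, the element $\Psi(\rho_v)$ is the row of $v$ in $E$, so $b_v=0$. Applying $\Psi$ to (\ref{coeff}) gives $\sum_{v\notin P}b_vp_v=1$.

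\smallskip\noindent\emph{Step 2. We can make $p_q$ arbitrarily close to $1$.}
Fix $\la$ with $\la_G<\la<\la(F)$. Let $J_0\supseteq G$ be a finite complete subgraph of $F$ such that $q=\beta$ in $T(J_0)$. Take $J$, $\om$ and $\eta$ from Lemma~\ref{reservoir}, and let $S$ be the set of regular vertices of $J$. By Lemma~\ref{direct}, we may assume that each $v\in S\setminus P$ emits an edge to $\om$, of length $c_v$, say. Let $c=\max c_v$. In (\ref{coeff}), only vertices of $S$ occur.

Let $\mathbf v$ and $\brho$ be the columns formed by the vertices of $P$ and by their rows. Let $\mathbf p$ be the row vector $(p_v)_{v\in P}$. With $A=A_G$, write
\[
\brho=\mathbf v-A\mathbf v-\Phi q-\Xi,
\]
where $\Phi$ is a column over $R^+$ and $\Xi$ involves only the other sinks of $G$. Add a vertex $q'$ with $\rho_{q'}=q'-q$. For an integer $M\geq1$, define an $R$-linear map $\iota$ which fixes all vertices outside $P\cup\{q\}$ by
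\[
\iota(q)=q',\qquad \iota(\mathbf v)=A^M\mathbf v+\sum_{j<M}A^j(\Phi q'+\Xi).
\]
This map has nonnegative coefficients. A direct computation gives
\begin{equation}\label{iota}
\iota(\mathbf v)-\mathbf v=\sum_{j<M}A^j\big(\Phi(q'-q)-\brho\big),\qquad
\iota(\brho)=A^M\big(\brho+\Phi(q-q')\big).
\end{equation}
By the first formula, we may replace $\al_v$ by $\iota(\al_v)$ for each $v\in S\setminus P$, using only the rows of $P$ and of $q'$. We then add the new $\rho_q$ to $\rho_{q'}$. All these moves are inside $J$.

Now $q-q'=\rho_q-\rho_{q'}$. The map $\iota$ sends the old row of $q$ to the new row of $q'$. It sends the old row of every other $v\in S\setminus P$ to the new row of $v$. We have $q-\beta=(q-q')+\iota(q-\beta)$. Apply $\iota$ to the old expression (\ref{coeff}) and use the second formula of (\ref{iota}). We find that the new coefficient of $\rho_q$ is
\[
p_q=1+\eps,\qquad \eps=\mathbf pA^M\Phi.
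\]
Since $\la>\la_G$, we have $\|\eps\|\to0$ as $M\to\infty$. Choose an integer $\kappa$, and then $M$, such that
\begin{equation}\label{choice}
\|\eps\|\leq\tfrac12,\qquad 3\la^{c-\kappa}+(\la^\kappa+3)\|\eps\|<\eta.
\end{equation}
Put $S'=(S\setminus P)\cup\{q'\}$ and $c_{q'}=c_q$. Each $v\in S'$ emits an edge to $\om$ of length $c_v$, and only vertices of $P\cup S'$ occur in (\ref{coeff}).

\smallskip\noindent\emph{Step 3. We remove the error $\eps$.}
By Step~1, $\sum_{v\in S'}b_vp_v=1$ for some $b_v\in R$. For every $k$,
\[
1=p_q\sum_{j<k}(-\eps)^j+(-\eps)^k\sum_{v\in S'}b_vp_v.
\]
Taking $k$ large, we may therefore assume that $\sum_{v\in S'}\|b_v\|\leq3$. Add a vertex $z$ with $\rho_z=z-\om$, put $c_z=0$, and define
\[
\xi_v=-t^\kappa b_v\rho_z\quad(v\in S'),\qquad \xi_z=t^{-\kappa}\eps\,(\rho_q+\xi_q).
\]

For $r\in R$, write $r=r_+-r_-$ and $|r|=r_++r_-$, where $r_\pm\in R^+$ have disjoint supports. For $v\neq\om$, the element $r\rho_v$ is bounded above, coefficient by coefficient, by $r_+v+r_-\al_v$. This bound has class $|r|v$ in $T(F_\om)$. We thus obtain upper bounds $\xi_v^+\in R^+F^0$ for the $\xi_v$, such that $\xi=\sum_{v\in S'\cup\{z\}}t^{-c_v}\xi_v^+$ has class
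\[
\Big(\sum_{v\in S'}t^{\kappa-c_v}|b_v|+|\eps b_q|\Big)\om+t^{-\kappa}|\eps|\,q.
\]
By (\ref{choice}) and Lemma~\ref{reservoir}(4), we can store $\xi$ at $\om$. This does not change (\ref{coeff}), because $p_\om=0$.

After storing, each of the elements
\[
\rho'_v=\rho_v+t^{c_v}\rho_\om+\xi_v=v-(\al_v-t^{c_v}\om)-(t^{c_v}\al_\om-\xi_v),\qquad v\in S'\cup\{z\},
\]
has the form of a row. For $v\in S'$, replacing $\rho_v$ by $\rho_v'$ is a move. After these moves, $p_q$ is unchanged and $p_z=t^\kappa\sum b_vp_v=t^\kappa$. Since $\xi_z=t^{-\kappa}\eps(\rho_q'-t^{c_q}\rho_\om)$, replacing $\rho_z$ by $\rho_z'$ is then also a move. It changes $p_q$ to $1+\eps-p_zt^{-\kappa}\eps=1$.
\end{proof}

\begin{proposition}\label{extension}
Suppose $\pi_n(E)=\pi_n(F)$ for all $n$. Let $G$ be a block and $H\supseteq G$ a finite complete subgraph of $E$. There are moves on $E$ inside $H$, and moves on $F$, all fixing $G$, which turn $H$ into a block.
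\end{proposition}

\begin{proof}
Let $P$ be the set of regular vertices of $G$. By moves of type (I), we may assume that every vertex $w$ of $H$ is also a vertex of $F$, with $\phi(w)=w$. Fix $\la$ with $\la_H<\la<\la(F)$, and a vertex $u$ on a closed path of $F$.

\smallskip\noindent\emph{Step 1. A finite part of $F$.}
Let $D$ consist of the vertices $w\in H^0$ and the elements $w-t^pw$, where $p$ is the length of a closed path at $w$ in $H$. We claim that $F$ has a finite complete subgraph $J_0$, containing $G$ and $H^0$, such that
\begin{enumerate}[\upshape(a)]
\item $\pi_n(J_0)\geq\pi_n(H)$ for all $n$;
\item each $a\in D$ satisfies $t^{c_a}u\leq a$ in $T(J_0)$, where the integers $c_a$ are bounded above.
\end{enumerate}
For large $n$, (a) follows from Lemma~\ref{growth}(3) and $\la>\la_H$. For the remaining finitely many $n$, use $\pi_n(F)=\pi_n(E)\geq\pi_n(H)$.

For (b), the elements of $D$ are nonzero and positive, so (A2) deals with any finite number of them. By (A2) and Lemma~\ref{growth}(3), we can also arrange that in $T(J_0)$ we have $2t^{c'}u\leq w$ for some $c'$, and $t^nw\leq u$ for all large $n$. Then $t^{c'}u\leq w-t^pw$ for all large $p$. This proves the claim.

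Take $J$, $\om$ and $\eta$ from Lemma~\ref{reservoir}. By (b), there is an integer $c$ such that each $a\in D$ dominates $t^j\om$ in $T(J)$ for some $j\leq c$.

\smallskip\noindent\emph{Step 2. Unfolding $H$.}
Let $C$ be such that all paths in $H$ have length at least $-C$. Choose $N$ with
\[
\la^c\sum_{n>N-C}\pi_n(H)\la^{-n}<\eta/2,
\]
and apply Lemma~\ref{unfold} to $H$, $P$ and $N$. Call an edge of the resulting graph $H'$ \emph{long} if it is unmarked, is emitted outside $P$, and has regular range.

Given $N'$, keep unfolding those long edges which are not loops and have length at most $N'$, until none is left. This creates no new vertices. Every long edge now has length greater than $N-C$. The number of long loops of length $n$ is at most $\pi_n(H')=\pi_n(H)$. The other long edges have length greater than $N'$, and those emitted by any one vertex have distinct labels. The number of vertices does not depend on $N'$. Since $\la>\la_H$, we can therefore choose $N'$ so large that
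\begin{equation}\label{kraft}
\la^c\sum_{e\text{ long}}\la^{-\ell(e)}<\eta.
\end{equation}

\smallskip\noindent\emph{Step 3. The marked loops.}
The marked loops of $H'$ have length at most $N$, and at most $\pi_n(H)-\pi_n(G)$ of them have length $n$.

Let $C'$ be such that all paths in $J$ have length at least $-C'$. Apply Lemma~\ref{unfold} to $J$, $P$ and $N+C'$. Afterwards, a primitive closed path which is neither a marked loop nor contained in $G$ uses an edge of length greater than $N+C'$, and so has length greater than $N$. Hence, for $n\leq N$, exactly $\pi_n(J)-\pi_n(G)$ marked loops on this side have length $n$. By (a), we can assign to the marked loops of $H'$ distinct marked loops in $F$ of the same lengths.

Consider a marked loop of length $p$ at a vertex $z$ of $H'$, and let $y$ be the vertex of its partner in $F$. Put $a=\bar z\in H^0$ and $b=\bar y$, regarded as elements of $T(J)$. By (b) and Lemma~\ref{reservoir}(2),(3), the hypotheses of Lemma~\ref{loop} hold. So moves inside $J$ give a new vertex of class $\bar z$ in $T(J)$, with a loop of length $p$. We identify this vertex with $z$. Do this for each marked loop of $H'$ in turn.

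On both sides, split off all edges at $z$ except the loop, and identify the two new vertices $\hat z$. Then $\al_z=t^pz+\hat z$ in both graphs, and $\phi(\hat z)=\hat z$ by cancellation.

\smallskip\noindent\emph{Step 4. The long edges.}
Let $X$ consist of the vertices $\hat z$ and the original regular vertices of $H$ outside $P$. In $H'$, all long edges are now emitted by vertices of $X$. On the side of $F$, each $v\in X$ is regular in $J$, and its class in $T(J)$ belongs to $D$. By Lemma~\ref{direct}, we can give it an edge to $\om$ of length $c_v\leq c$.

The range of each long edge is a vertex of $F$ which is equal in $T(J)$ to a vertex in $H^0$. By (\ref{kraft}) and Lemma~\ref{reservoir}(4), we can store
\[
\sum_{e\text{ long}}t^{\ell(e)-c_{s(e)}}r(e)
\]
at $\om$. Now add $t^{c_v}\rho_\om$ to $\rho_v$, for each $v\in X$. In $F$, the vertex $v$ then emits a copy of each of its long edges, and at least one further edge. The further edges in $F$ and in $H'$ have corresponding classes, by cancellation. So there are further edges in $H'$ too, and they all end in sinks of $H$. On both sides, split off the further edges to a new vertex $q_v$, and identify the two vertices $q_v$.

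\smallskip\noindent\emph{Step 5. The remaining rows.}
The graph $H'$, with the edges emitted by the $q_v$ deleted, is now a block. Apply Lemma~\ref{closing} to each $q_v$ in turn. This makes $H'$ a block.
\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{invariance}. When $\phi$ preserves the generating intervals, (2) implies (3) by Lemma~\ref{scale}. It remains to prove that (1) implies (2).

We first reduce to admissible graphs. As $\LL(E)$ is graded simple, every vertex of $E$ connects to every infinite path and to every vertex which is not regular \cite[\S\S2.5, 2.9]{aas}. So the closed paths form a strongly connected subgraph which no edge leaves, and its algebra is a full corner. We may thus assume that $E$ is strongly connected.

Replace each infinite emitter $v$, with edges $e_1,e_2,\dots$, by a tail
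\[
v=v_0\to v_1\to v_2\to\cdots,
\]
and let $e_j$ be emitted by $v_{j-1}$. Give the edges of the tail length $0$, and the original edges length $1$. By \cite{dt,aap08}, $\LL(E)$ embeds as a full corner in the algebra of this graph, and with our lengths the embedding is graded. The numbers $\pi_n$ do not change. We now have a strongly connected graded graph with infinitely many vertices. Treat $F$ in the same way.

By (1), the lengths of closed paths in $E$ and in $F$ have the same greatest common divisor $d$. Choose $h:E^0\to\Z$ such that $d$ divides $\ell(e)+h(s(e))-h(r(e))$ for every edge, and take these numbers as the new lengths. This only replaces the modules $v\LL(E)$ by suspensions, so it is a graded Morita equivalence. Let $E'$ be the graph with these lengths divided by $d$. Any two vertices of $E'$ are joined by paths of every large length, and some vertex lies on two closed paths of equal length. By (\ref{prefix}), $E'$ is admissible.

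We have $T(E)=\bigoplus_{i=0}^{d-1}t^iT(E')$. By (A2), the summands are the minimal nonzero order ideals invariant under $t^{\pm d}$. The same holds for $F$. After adding a constant to the function $h$ chosen for $F$, the map $\phi$ therefore sends $T(E')$ onto $T(F')$. It is enough to treat $E'$ and $F'$, so we assume that $E$ and $F$ are admissible.

Start with $E_0=E$, $F_0=F$ and the empty block $G_0$. Apply Proposition~\ref{extension} repeatedly, exchanging the roles of the two graphs each time. We get graphs $E_n$ and $F_n$ with increasing blocks $G_n$. By Lemma~\ref{moves}, we also get inclusions of full corners
\[
\LL(E_n)\to\LL(E_{n+1}),\qquad \LL(F_n)\to\LL(F_{n+1}),
\]
both of which extend the inclusion $\LL(G_n)\to\LL(G_{n+1})$.

Any finite subset of $\LL(E_n)$ lies in $\LL(H)$ for some finite complete $H\supseteq G_n$. If we apply the proposition to this $H$, the subset is mapped into $\LL(G_{n+1})$. By a diagonal enumeration, we can arrange that every generator of every $\LL(E_n)$ and $\LL(F_n)$ is eventually mapped into some $\LL(G_m)$. Then
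\[
\varinjlim\LL(E_n)=\varinjlim\LL(G_n)=\varinjlim\LL(F_n).
\]
This algebra contains both $\LL(E)$ and $\LL(F)$ as full corners. The resulting graded Morita equivalence agrees with $\phi$ on the vertices of all the $G_n$, and their classes generate $K_0^{\gr}$.
\end{proof}

The first part of the next corollary contrasts with the theory of shifts of finite type, where automorphisms of the dimension group need not be realised \cite{krw}. The second part confirms \cite[Conjecture~2]{hazrat} for graphs of infinite type.

\begin{corollary}
Let $E$ and $F$ be of infinite type.
\begin{enumerate}[\upshape(1)]
\item Every automorphism of the ordered module $K_0^{\gr}(\LL(E))$ which preserves the generating interval is induced by a graded automorphism of $\LL(E)$.
\item If $\LL_K(E)\cong_{\gr}\LL_K(F)$ as rings, then $\LL_K(E)\cong_{\gr}\LL_K(F)$ as $K$-algebras.
\end{enumerate}
\end{corollary}

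\begin{proof}
Part (1) is Theorem~\ref{main} with $F=E$. For (2), the degree zero part of the centroid of $\LL(E)$ is a field containing $K$, by graded simplicity. For any vertex $v$, it embeds in the centre of $v\LL(E)_0v$. This algebra is a union of products of matrix algebras over $K$, so the field is $K$. A graded ring isomorphism is therefore semilinear over $K$. It preserves the dimensions used in Proposition~\ref{invariance}, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Graphs with finitely many vertices}

\begin{proof}[Proof of Theorem~\ref{unital}]
Both graphs have an infinite emitter, and every vertex connects to it. So they are of infinite type and have no sinks. By Theorem~\ref{main}, it suffices to show that $\pi_n(E)=\pi_n(F)$.

Let $c_n(E)$ be the number of closed paths of length $n$. If $c_n(E)$ is finite, then $c_d(E)$ is finite for all $d\mid n$, and these numbers determine $\pi_n(E)$. If $c_n(E)$ is infinite, then some closed path of length $n$ contains an edge with infinitely many parallel edges. Replacing one occurrence of this edge shows that $\pi_n(E)=\infty$. By symmetry, it is therefore enough to prove that $c_n(E)<\infty$ implies $c_n(F)=c_n(E)$.

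Attach tails to the infinite emitters, as in the proof of Theorem~\ref{main}. A \emph{truncation} is a finite complete subgraph $H$ whose regular vertices are the original vertices and an initial piece of each tail. It has one sink on each tail. Let $\mathbf q$ be the column of its sinks.

Identify the two graded Grothendieck groups with a single module $\Gamma$. Each row outside $H$ merely expresses a vertex of a tail in terms of earlier vertices. So $T(H)$ has group completion $\Gamma$, and the positive cone of $\Gamma$ is the increasing union of the monoids $T(H)$. By (\ref{zeta}), $\mathbf q$ is a basis of $\Gamma\otimes_R\mathbb Q(t)$. The coordinates of an element of $T(H)$ in this basis are the nonnegative series (\ref{series}).

Let $H$ be a truncation for $E$ containing all closed paths of length $n$. Let $H'$ be any truncation for $F$ with $T(H)\subseteq T(H')$, and let $H''\supseteq H$ be a truncation for $E$ with $T(H')\subseteq T(H'')$. For the columns of sinks, we have
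\[
\mathbf q=X\mathbf q',\qquad \mathbf q'=Y\mathbf q'',
\]
where $X$ and $Y$ are square matrices of nonnegative Laurent series. By (\ref{series}), $XY=1+Z$, where $Z$ counts certain paths between infinite emitters of $E$, each beginning with an edge outside $H$. Thus $Z$ has only positive powers of $t$. By the choice of $H$, the coefficient of $t^n$ in $\tr Z^j$ is zero for every $j\geq1$.

For each $i$, there are $k(i)$ and $a_i$ such that $t^{a_i}$ occurs in $X_{i,k(i)}$ and $t^{-a_i}$ occurs in $Y_{k(i),i}$. If $k(i)=k(j)$ with $i\neq j$, then both $t^{a_i-a_j}$ and $t^{a_j-a_i}$ occur in $Z$, which is impossible. So we may permute the entries of $\mathbf q'$ and multiply them by powers of $t$ to obtain $X\geq1$ and $Y\geq1$, coefficient by coefficient. Then $X=1+Z'$ with $0\leq Z'\leq Z$. Hence the coefficient of $t^n$ in
\[
\log\det X=\sum_{j\geq1}(-1)^{j-1}\tr (Z')^{j}/j
\]
is zero.

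The quotients of $\Gamma$ by the submodules generated by $\mathbf q$ and $\mathbf q'$ have square presentation matrices $1-A_H$ and $1-A_{H'}$. Compare their lengths at each prime of height one of the factorial ring $R$. This shows that
\[
\det X=\det(1-A_H)/\det(1-A_{H'})
\]
up to a unit of $R$. The unit is $1$, because both sides are power series with constant term $1$. By (\ref{zeta}), $\log\det(1-A_H)=-\sum_m c_m(H)t^m/m$, where $c_m(H)$ counts the closed paths of length $m$ in $E$ which lie in $H$. The same holds for $H'$. It follows that $c_n(H')=c_n(H)=c_n(E)$. Since $H'$ can be arbitrarily large, $c_n(F)=c_n(E)$.
\end{proof}

We end by showing that the numbers $\pi_n$ are needed when there are infinitely many vertices. This also gives an elementary counterexample to Conjecture~\ref{conj} among simple algebras of row-finite graphs, independent of \cite{kr}.

\begin{example}\label{example}
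Consider the infinite block diagonal matrices
\[
N_0=\bigoplus_{i\geq1}\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad
g=(1)\oplus\bigoplus_{i\geq1}\begin{pmatrix}1&1\\1&-1\end{pmatrix},
\]
and put $N=2gN_0g^{-1}$. This is a banded integer matrix with $N^2=0$, and its diagonal is $(2,0,0,\dots)$. Let $M_{ij}=|N_{ij}|+1$ if $|i-j|=1$, and $M_{ij}=|N_{ij}|$ otherwise. Let $E$ and $F$ be the graphs, on the same vertex set, with adjacency matrices
\[
A=\begin{pmatrix}M&M\\M&M\end{pmatrix},\qquad
B=\begin{pmatrix}M+N&M-N\\M-N&M+N\end{pmatrix}.
\]
Both graphs are row-finite, infinite and strongly connected, so their algebras are purely infinite simple.

The matrix $Q=B-A$ satisfies $QA=QB=0$. Hence
\[
1-tB=(1-tQ)(1-tA),\qquad 1-tA=(1+tQ)(1-tB).
\]
So the rows of $E$ and of $F$ generate the same submodule of $RE^0$. The identity on the vertices therefore gives an isomorphism of ordered modules $K_0^{\gr}(\LL(E))\cong K_0^{\gr}(\LL(F))$ which preserves the generating intervals. But $\pi_1(E)=4$ and $\pi_1(F)=8$. By Proposition~\ref{invariance}, the two algebras are not graded Morita equivalent over any field.
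\end{example}

\end{document}
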